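\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf An elementary proof of self-similarity for the diffusion
  equation with nonlinear absorption and a boundary source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Gordon and Muratov proved that the equation $u_t=u_{xx}-u^p$, $p>1$,
  on the half-line has a unique ultra-singular self-similar solution
  with profile in a weighted energy space, and that this profile
  describes the long-time response to a constant boundary source. We
  give a short proof of both results. The profile is obtained by
  shooting on finite intervals. A single bound on its weighted flux
  yields compactness, the limits at infinity and membership in the
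  energy space, and a Wronskian identity yields uniqueness. Neither
  variational methods nor asymptotic analysis are needed. The
  long-time estimate comes with an explicit constant and a uniform
  rate of convergence.
\end{abstract}

\section{Introduction}

A basic model of diffusion in an absorbing medium is
\begin{equation}\label{eq:pde}
  u_t=\Delta u-u^p,\qquad (x,t)\in\R^d\times(0,\infty),\qquad p>1.
\end{equation}
For $p<1+2/d$ it has a self-similar solution concentrated at one point
at $t=0$, the very singular solution. This solution can be found by
shooting \cite{bpt} or by minimization \cite{ek}, and it governs the
decay of solutions with localized initial data \cite{kp}.

In developmental biology the same equation describes a morphogen that
enhances its own degradation \cite{eldar}. The morphogen enters an
initially empty tissue through the boundary, which leads to the problem
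\begin{equation}\label{eq:u}
  \left\{\begin{array}{ll}
      u_t=u_{xx}-u^p, & x>0,\ t>0,\\
      u_x(0,t)=-\alpha, & t>0,\\
      u(x,0)=0, & x\ge0,
    \end{array}\right.
\end{equation}
with $\alpha>0$. Throughout the paper we write
\begin{equation}\label{eq:const}
  m=\frac{2}{p-1},\qquad k=2m+1=\frac{p+3}{p-1},\qquad
  \kappa=m(m+1)=\frac{2(p+1)}{(p-1)^2}.
\end{equation}
The stationary solution of \eqref{eq:u} that vanishes at infinity is
\begin{equation}\label{eq:v}
  v(x)=\kappa^{\frac1{p-1}}(x+a)^{-m},\qquad
  a=\left(m\kappa^{\frac1{p-1}}/\alpha\right)^{\frac1{m+1}}.
\end{equation}

Muratov, Gordon and Shvartsman \cite{mgs} observed numerically that
for large $t$ the ratio $u/v$ becomes a function of $x/\sqrt t$ alone.
Gordon and Muratov \cite{gm12} proved this. They constructed the
limiting profile, showed that it is unique in a weighted Sobolev
space, and used it to trap $u$ between two barriers. Their
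construction minimizes a renormalized energy with the help of weighted
Poincar\'e inequalities. Their uniqueness proof first compares the
tails of any two solutions by Liouville transformations at both ends
of the line, and then exploits a hidden convexity of the energy. The
same proof is used in higher dimensions in \cite{gm15}. The profile
equation had appeared earlier, in other variables, in the work of Al
Sayed and V\'eron on solutions with boundary blow-up
\cite[Appendix]{av}. They obtained existence, uniqueness and
asymptotics of its positive solution under pointwise conditions at the
two ends.

Our aim is to prove the two theorems of \cite{gm12} from first
principles, using none of the results just mentioned. With a suitable
weight $\rho$, the profile equation takes the form
$(\rho\phi')'+\rho f(\phi)=0$, where $f\ge0$ on $[0,1]$. The flux
$J=-\rho\phi'$ is therefore monotone, and the main point is that it is
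also \emph{bounded}. Since $1/\rho$ is integrable, the bound
$|\phi'|\le M/\rho$ keeps approximate profiles from drifting to
infinity. It also gives the limits of $\phi$ and $\phi'$, the
finiteness of the weighted norm, and the boundary condition for the
upper barrier. Apart from calculus and the definition of the Sobolev
space, the construction needs only the existence, uniqueness and
continuous dependence theorem for Lipschitz systems of ordinary
differential equations.

The individual tools are classical. Approximating a front by boundary
value problems on finite intervals is standard for traveling waves
\cite{bns}. Absorbing the tail of an integral equation, as in Lemma
\ref{l:flux}, is familiar from linear theory \cite[Chapter
XI]{hartman}. The uniqueness argument is a one-dimensional, Sturm-type
form of the principle of Brezis and Oswald \cite{bo} for
nonlinearities with $f(s)/s$ decreasing. That principle was recently
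combined with exhaustion and explicit barriers in \cite{aj}, for a
different self-similar problem in a half-space. The barriers in
Sec.~\ref{s:long}, and the idea of considering $1-\phi+\eps\phi'$, are
taken from \cite{gm12}. What we add is the reduction of the existence
theory to the flux bound, and an identity that gives an explicit value
of $\eps$.

In Sec.~\ref{s:profile} we construct the profile and prove its
uniqueness. In Sec.~\ref{s:long} we show that it describes the
solution of \eqref{eq:u} for large times.

\section{Singular solutions and the self-similar profile}
\label{s:profile}

Letting $\alpha\to\infty$ in \eqref{eq:v} gives the singular steady
state $v_\infty(x)=\kappa^{1/(p-1)}x^{-m}$. An ultra-singular solution
is a solution of $U_t=U_{xx}-U^p$ for $x,t>0$ of the form
\[
  U(x,t)=v_\infty(x)\phi(\zeta),\qquad \zeta=\ln(x/\sqrt t),
\]
which vanishes at $t=0$ and behaves like $v_\infty$ as $x\to0$. The
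equation for the profile is
\begin{equation}\label{eq:phi}
  \phi''+c(\zeta)\phi'+f(\phi)=0,\qquad
  c(\zeta)=\frac{e^{2\zeta}}2-k,\qquad f(s)=\kappa(s-s^p),
\end{equation}
and the conditions at the two ends of the line are
\begin{equation}\label{eq:bc}
  \phi(-\infty)=1,\qquad \phi(+\infty)=0,\qquad \phi'(\pm\infty)=0.
\end{equation}
Introduce the weight and the flux
\[
  \rho(\zeta)=\exp\left(\frac{e^{2\zeta}}4-k\zeta\right),\qquad
  J=-\rho\phi'.
\]
Since $\rho'=c\rho$, equation \eqref{eq:phi} is equivalent to the
system
\begin{equation}\label{eq:sys}
  \phi'=-J/\rho,\qquad J'=\rho f(\phi).
\end{equation}

Let $d\mu=\rho\,d\zeta$, and let $H^1(\R,d\mu)$ be the completion of
$C_c^\infty(\R)$ in the norm $(\int_\R(w'^2+w^2)\,d\mu)^{1/2}$. Let
$\eta\in C^\infty(\R)$ be any function equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$. A \emph{weak solution} of \eqref{eq:phi}
is a function $\phi\in H^1_{\rm loc}(\R)$, $\phi\ge0$, such that
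\begin{equation}\label{eq:weak}
  \int_\R\big(\phi'w'-f(\phi)w\big)\,d\mu=0\qquad
  \text{for all } w\in C_c^\infty(\R).
\end{equation}
The sign condition gives $\phi^p$ its meaning. In \cite{gm12,gm15}
profiles are required to satisfy $0\le\phi\le1$; we do not assume the
upper bound. The following statement contains \cite[Theorem 1]{gm12}.

\begin{theorem}\label{t:exun}
  For every $p>1$, equation \eqref{eq:phi} has exactly one weak
  solution with $\phi-\eta\in H^1(\R,d\mu)$. This solution does not
  depend on $\eta$. It is a classical solution of class
  $C^\infty(\R)$, and it satisfies $0<\phi<1$ and \eqref{eq:bc}. It is
  strictly decreasing, and for some $M=M(p)$
  \begin{equation}\label{eq:flux}
    0<-\rho\phi'\le M\qquad\text{on }\R.
  \end{equation}
\end{theorem}

The function $1/\rho$ is integrable on $\R$ and tends to zero at
$\pm\infty$. Since $c$ is increasing and $(1/\rho)'=-c/\rho$, its
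tails satisfy
\begin{equation}\label{eq:tail}
  \int_\zeta^\infty\frac{ds}{\rho(s)}\le\frac1{c(\zeta)\rho(\zeta)}
  \quad\text{if }c(\zeta)>0,\qquad
  \int_{-\infty}^\zeta\frac{ds}{\rho(s)}\le
  \frac1{|c(\zeta)|\rho(\zeta)}\quad\text{if }c(\zeta)<0.
\end{equation}
Because $c$ grows exponentially, we can fix $R>0$ such that $c(R)>0$
and $\kappa\int_R^\infty ds/c(s)\le\frac12$. We set
\[
  M=2\left(\int_R^{R+1}\frac{ds}{\rho(s)}\right)^{-1}.
\]
The proof of the theorem rests on the following estimate.

\begin{lemma}\label{l:flux}
  Let $n\ge R+1$, and let $\phi$ be a decreasing solution of
  \eqref{eq:phi} on $[-n,n]$ with $\phi(-n)=1$ and $\phi(n)=0$. Then
  $0\le J\le M$ on $[-n,n]$.
\end{lemma}

\begin{proof}
  We have $0\le f(\phi)\le\kappa\phi$, so $J$ is non-decreasing and
  $0\le J\le J(n)$. By \eqref{eq:tail}, for $R\le\zeta\le n$,
  \[
    \phi(\zeta)=\int_\zeta^n\frac J\rho\,ds
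    \le\frac{J(n)}{c(\zeta)\rho(\zeta)}.
  \]
  Consequently
  \[
    J(n)-J(R)=\int_R^n\rho f(\phi)\,ds
    \le\kappa J(n)\int_R^n\frac{ds}{c}\le\frac12J(n),
  \]
  that is, $J(n)\le2J(R)$. Finally,
  $1\ge\phi(R)-\phi(R+1)\ge J(R)\int_R^{R+1}ds/\rho=2J(R)/M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exun}]
  We proceed in four steps.

  \smallskip\noindent{\bf Step 1.} We solve the problem on $[-n,n]$.
  In this step and the next, replace $f$ by zero outside $[0,1]$. The
  new function is non-negative and globally Lipschitz, so solutions of
  \eqref{eq:sys} exist on $\R$, are determined by their initial data,
  and depend continuously on them. Consider the solution with
  $\phi(-n)=1$ and $J(-n)=\beta\ge0$. Since $J'\ge0$, we have
  $J\ge\beta$ on $[-n,n]$, and hence
  \[
    \phi(n)\le1-\beta\int_{-n}^n\frac{ds}{\rho}.
  \]
  Thus $\phi(n)<0$ for large $\beta$, whereas $\phi\equiv1$ for
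  $\beta=0$. So $\phi(n)=0$ for some $\beta>0$. Denote this solution
  by $(\phi_n,J_n)$. On $[-n,n]$ the function $\phi_n$ decreases from
  $1$ to $0$, and therefore solves the original equation.

  \smallskip\noindent{\bf Step 2.} We let $n\to\infty$. By Lemma
  \ref{l:flux}, $(\phi_n(0),J_n(0))\in[0,1]\times[0,M]$ for
  $n\ge R+1$, so these points converge along a subsequence. By
  continuous dependence, the corresponding solutions converge locally
  uniformly to a solution $(\phi,J)$ of \eqref{eq:sys} with
  $0\le\phi\le1$ and $0\le J\le M$. Integrating $-\phi_n'\le M/\rho$
  over $[-n,\zeta]$ and over $[\zeta,n]$ and passing to the limit, we
  get
  \begin{equation}\label{eq:ends}
    1-\phi(\zeta)\le M\int_{-\infty}^\zeta\frac{ds}\rho,\qquad
    \phi(\zeta)\le M\int_\zeta^\infty\frac{ds}\rho.
  \end{equation}
  Together with $|\phi'|\le M/\rho$, this proves \eqref{eq:bc}. If
  $\phi$ took the value $0$ or $1$, then $\phi'$ would vanish at that
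  point and $\phi$ would be constant, contrary to \eqref{eq:bc}. Hence
  $0<\phi<1$. As $f$ is smooth and positive on $(0,1)$, it follows
  that $\phi\in C^\infty(\R)$ and $J'>0$. Since $J\ge0$ on all of
  $\R$, this forces $J>0$, which proves \eqref{eq:flux}.

  \smallskip\noindent{\bf Step 3.} We check that
  $\phi-\eta\in H^1(\R,d\mu)$. For large $|\zeta|$ we have
  $|c|\ge k/2$, so \eqref{eq:flux}, \eqref{eq:tail} and
  \eqref{eq:ends} give
  \[
    |\phi-\eta|+|\phi'-\eta'|\le C/\rho.
  \]
  The right-hand side belongs to $L^2(\R,d\mu)$, because $1/\rho$ is
  integrable. Thus $\phi-\eta$ has finite norm, and it is the limit in
  this norm of the functions $\chi(\cdot/j)(\phi-\eta)$ as
  $j\to\infty$, where $\chi\in C_c^\infty(\R)$ equals $1$ near zero.
  Integration by parts gives \eqref{eq:weak}. Since
  $|f(\phi)|\le C|\phi-\eta|$ outside $[0,1]$, we have
  $f(\phi)\in L^2(\R,d\mu)$, and \eqref{eq:weak} extends by density to
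  all $w\in H^1(\R,d\mu)$.

  \smallskip\noindent{\bf Step 4.} We prove uniqueness. Let
  $\phi_1,\phi_2$ be weak solutions with
  $\phi_i-\eta\in H^1(\R,d\mu)$. They are continuous, and
  $(\rho\phi_i')'=-\rho f(\phi_i)$ in distributions, so they are of
  class $C^2$. As $\inf\rho>0$, we have $\phi_i-\eta\in H^1(\R)$, and
  hence $\phi_i(-\infty)=1$. Also $\phi_i>0$, since a zero would be a
  double zero and would force $\phi_i\equiv0$. Put
  \[
    r=\phi_1/\phi_2,\qquad
    W=\rho(\phi_1'\phi_2-\phi_1\phi_2')=\rho\phi_2^2\,r'.
  \]
  By the Cauchy--Schwarz inequality $W\in L^1(1,\infty)$, and by the
  equation
  \[
    W'=\kappa\rho\,\phi_1\phi_2\big(\phi_1^{p-1}-\phi_2^{p-1}\big).
  \]
  Suppose that $r>1$ somewhere. Since $r(-\infty)=1$, there is a point
  $\zeta_0$ with $r(\zeta_0)>1$ and $r'(\zeta_0)>0$, so that
  $W(\zeta_0)>0$. To the right of $\zeta_0$, as long as $W$ remains
  positive, $r$ increases and stays above $1$, and hence $W$ increases
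  too. Therefore $W\ge W(\zeta_0)>0$ on $[\zeta_0,\infty)$, which
  contradicts $W\in L^1(1,\infty)$. Thus $\phi_1\le\phi_2$, and by
  symmetry $\phi_1=\phi_2$.
\end{proof}

\begin{remark}\label{r:right}
  The decay rate at $+\infty$ follows at once. The flux increases to a
  limit $J_\infty\in(0,M]$, and l'H\^opital's rule gives
  \[
    \phi(\zeta)\sim\frac{J_\infty}{c(\zeta)\rho(\zeta)}
    \sim2J_\infty\exp\left(-\frac{e^{2\zeta}}4+(k-2)\zeta\right),
    \qquad \zeta\to+\infty,
  \]
  where $k-2=(5-p)/(p-1)$. So far we have used only that $k>0$,
  $\kappa>0$ and $p>1$. With $k=2m+2-d$ and $\kappa=m(m+2-d)$, the same
  proof therefore gives the existence and uniqueness theorem for the
  profile in \cite{gm15}, for $d\ge2$ and $(d-2)p<d$.
\end{remark}

\section{Long time behavior of the solution of \eqref{eq:u}}
\label{s:long}

We now return to the constants in \eqref{eq:const} and to problem
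\eqref{eq:u}. Call a non-negative function $w$ \emph{regular} if it is
continuous on $[0,\infty)^2$, bounded on bounded time intervals, of
class $C^{2,1}$ for $x,t>0$, and if $w_x$ is continuous up to $x=0$
for $t>0$. By the solution of \eqref{eq:u} we mean its usual classical
solution, which is regular. The next statement contains \cite[Theorem
2]{gm12}, where $b$ is an unspecified large constant.

\begin{theorem}\label{t:conv}
  Let $\alpha>0$, let $u$ solve \eqref{eq:u}, let $v$ and $a$ be given
  by \eqref{eq:v}, and let $\phi$ be the profile of Theorem
  \ref{t:exun}. Put $F(\zeta,t)=u(x,t)/v(x)$, where
  $\zeta=\ln(x/\sqrt t)$, and $b=(p+1)a$. Then
  \begin{equation}\label{eq:sand}
    \phi\big(\ln(e^\zeta+bt^{-1/2})\big)\le F(\zeta,t)\le\phi(\zeta)
    \qquad\text{for all }\zeta\in\R,\ t>0.
  \end{equation}
  Moreover, $\sup_\zeta|F(\zeta,t)-\phi(\zeta)|\le C(p)\,a\,t^{-1/2}$.
  In particular, $F(\cdot,t)\to\phi$ as $t\to\infty$.
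\end{theorem}

\begin{proof}
  Write $P[w]=w_t-w_{xx}+w^p$. We use the following standard
  comparison principle: if $w_1,w_2$ are regular and
  \[
    P[w_1]\le0\le P[w_2],\qquad
    \partial_xw_1(0,t)\ge-\alpha\ge\partial_xw_2(0,t),\qquad
    w_1(x,0)\le w_2(x,0),
  \]
  then $w_1\le w_2$. Indeed, otherwise
  $D=w_1-w_2-\eps(3t+(x-1)^2)$ attains a positive maximum on
  $[0,\infty)\times[0,T]$ for some $\eps,T>0$. The maximum is not at
  $t=0$, where $D\le0$, nor at $x=0$, where $D_x\ge2\eps$. At any
  other point it would give
  $0\le D_t-D_{xx}\le w_2^p-w_1^p-\eps<0$.

  Both barriers belong to the family
  \[
    w(x,t)=v(x)\phi(z),\qquad z=\ln\frac{x+\ell}{\sqrt{t+\delta}},
    \qquad \ell,\delta\ge0.
  \]
  Put $X=x+\ell$ and $Y=x+a$. Then $v'=-mv/Y$,
  $v''=v^p=\kappa v/Y^2$, $z_x=1/X$ and $z_t=-e^{2z}/(2X^2)$, so that
  \[
    \frac{P[w]}v=-\frac{\phi''+(\frac12e^{2z}-1)\phi'}{X^2}
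    +\frac{2m\phi'}{XY}-\frac{f(\phi)}{Y^2}.
  \]
  By \eqref{eq:phi}, the numerator of the first fraction on the right
  equals $2m\phi'-f(\phi)$. Hence
  \[
    \frac{P[w]}v=\left(\frac1X-\frac1Y\right)
    \left[-\frac{2m\phi'}X+\left(\frac1X+\frac1Y\right)f(\phi)\right].
  \]
  The expression in square brackets is positive, so $P[w]$ has the
  sign of $a-\ell$.

  For the upper bound take $\ell=0$ and $\delta>0$. Then $P[w]\ge0$
  and $w(x,0)\ge0$. By \eqref{eq:flux},
  $|\phi'(z)|/x\le Me^{kz}/x\le M\delta^{-k/2}x^{2m}$. Therefore $w$
  extends to a regular function with $w_x(0,t)=v'(0)=-\alpha$. It
  follows that $u\le w$, and $\delta\to0$ gives the second inequality
  in \eqref{eq:sand}.

  For the lower bound take $\ell=b$ and $\delta=0$. Then $P[w]\le0$,
  and $w$ is regular with $w(x,0)=0$. Since $v(0)=\alpha a/m$ and
  $mb/a=m(p+1)=k+1$,
  \[
    w_x(0,t)+\alpha=\frac{\alpha}{k+1}\,h\Big(\ln\frac b{\sqrt t}\Big),
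    \qquad h=(k+1)(1-\phi)+\phi'.
  \]
  It remains to see that $h\ge0$. Equation \eqref{eq:phi} gives
  \begin{equation}\label{eq:h}
    h'+h=\big[(k+1)(1-\phi)-f(\phi)\big]-\tfrac12e^{2\zeta}\phi'.
  \end{equation}
  The bracket is non-negative, because $f$ is concave with $f(1)=0$
  and $f'(1)=-(k+1)$. Also $\phi'<0$. Thus $e^\zeta h$ is increasing.
  It vanishes at $-\infty$, so $h>0$. Hence $w\le u$, which is the
  first inequality in \eqref{eq:sand}.

  Finally, by \eqref{eq:flux} the derivative of $y\mapsto\phi(\ln y)$
  is bounded in absolute value by $My^{2m}e^{-y^2/4}\le C(p)$. The two
  bounds in \eqref{eq:sand} therefore differ by at most
  $C(p)\,b\,t^{-1/2}$.
\end{proof}

\begin{remark}
  Identity \eqref{eq:h} also gives the rate at $-\infty$. By
  \eqref{eq:flux} and \eqref{eq:ends}, both $1-\phi$ and $\phi'$ are
  $O(e^{k\zeta})$ there, and the bracket in \eqref{eq:h} is
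  $O((1-\phi)^2)$. Hence $h=O(e^{\gamma\zeta})$ with
  $\gamma=\min\{2k,k+2\}>k+1$. The positive function
  $e^{-(k+1)\zeta}(1-\phi)$ has derivative $-e^{-(k+1)\zeta}h$, which
  is negative and integrable at $-\infty$. So, for some $C>0$,
  \[
    1-\phi(\zeta)\sim C\exp\left(\frac{2(p+1)}{p-1}\,\zeta\right),
    \qquad\zeta\to-\infty.
  \]
  Together with Remark \ref{r:right}, this recovers the asymptotics
  stated in \cite[Remark 1]{gm12}. Neither formula was used in the
  proofs above.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aj} W. Al Sayed and M. Jazar. Positive self-similar solutions
  of a parabolic equation with spatially weighted absorption in a
  half-space. Preprint, arXiv:2611.09179, 2026.

\bibitem{av} W. Al Sayed and L. V\'eron. On uniqueness of large
  solutions of nonlinear parabolic equations in nonsmooth domains.
  {\em Adv. Nonlinear Stud.}, 9:149--164, 2009. arXiv:0807.3177.

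\bibitem{bns} H. Berestycki, B. Nicolaenko, and B. Scheurer. Traveling
  wave solutions to combustion models and their singular limits. {\em
    SIAM J. Math. Anal.}, 16:1207--1242, 1985.

\bibitem{bo} H. Brezis and L. Oswald. Remarks on sublinear elliptic
  equations. {\em Nonlinear Anal.}, 10:55--64, 1986.

\bibitem{bpt} H. Brezis, L. A. Peletier, and D. Terman. A very
  singular solution of the heat equation with absorption. {\em Arch.
    Rational Mech. Anal.}, 95:185--209, 1986.

\bibitem{eldar} A. Eldar, D. Rosin, B.-Z. Shilo, and N. Barkai.
  Self-enhanced ligand degradation underlies robustness of morphogen
  gradients. {\em Dev. Cell}, 5:635--646, 2003.

\bibitem{ek} M. Escobedo and O. Kavian. Variational problems related
  to self-similar solutions of the heat equation. {\em Nonlinear
    Anal.}, 11:1103--1133, 1987.

\bibitem{gm12} P. V. Gordon and C. B. Muratov. Self-similarity and
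  long-time behavior of solutions of the diffusion equation with
  nonlinear absorption and a boundary source. {\em Netw. Heterog.
    Media}, 7:767--780, 2012. arXiv:1201.2243 (whose numbering we
  follow).

\bibitem{gm15} P. V. Gordon and C. B. Muratov. Eventual
  self-similarity of solutions for the diffusion equation with
  nonlinear absorption and a point source. {\em SIAM J. Math. Anal.},
  47:2903--2916, 2015. arXiv:1406.7213.

\bibitem{hartman} P. Hartman. {\em Ordinary Differential Equations}.
  Wiley, New York, 1964.

\bibitem{kp} S. Kamin and L. A. Peletier. Large time behaviour of
  solutions of the heat equation with absorption. {\em Ann. Scuola
    Norm. Sup. Pisa Cl. Sci.}, 12:393--408, 1985.

\bibitem{mgs} C. B. Muratov, P. V. Gordon, and S. Y. Shvartsman.
  Self-similar dynamics of morphogen gradients. {\em Phys. Rev. E},
  84:041916, 2011. arXiv:1105.3502.

\end{thebibliography}

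\end{document}
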